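\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Complex orientations of real algebraic curves of bidegree (5,5) on the quadric ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Manzaroli classified the real schemes and the types of non-singular curves of bidegree $(5,5)$ on the ellipsoid. We refine this classification by the complex orientations. New restrictions leave $354$ complex schemes for separating curves, and we construct $337$ of them. This determines all possible orientation types. It also settles the classification for curves with at most $11$ ovals and for curves with at most one non-empty oval. The other $17$ schemes remain undecided. The main construction tools are a degeneration of the quadric in which the curves become trigonal, and the doubling of a rational curve on the quadratic cone.
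\end{abstract}
\tableofcontents

\section{Introduction}
A non-singular real algebraic curve $A$ is \emph{separating}, or of \emph{type I}, if $A\setminus\R A$ consists of two halves $A_+$ and $A_-$. Each half induces a \emph{complex orientation} on $\R A$. For a curve on a real surface, the arrangement of $\R A$ up to homeomorphism is its \emph{real scheme}. Together with the pair of complex orientations, it is the \emph{complex scheme} \cite{Rok78}.

On the ellipsoid, curves of bidegree $(d,d)$ are classified up to rigid isotopy for $d\le4$; see \cite{DK00}. For $d=5$, Mikhalkin \cite{Mik94} found the restrictions on maximal curves and realized most of their real schemes, and Manzaroli \cite{Man20} classified all real schemes together with the type. We study the next invariant, the complex scheme. For the analogous problem on plane curves of degree $7$, see \cite{FLT00,Ore01}.

\subsection{Quadric ellipsoid}
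Let $X=\mathbb CP^1\times\mathbb CP^1$ with the real structure $(z,w)\mapsto(\bar w,\bar z)$. The coordinate $z$ identifies $\R X$ with the Riemann sphere, and plane sections with circles. Throughout, $A$ is a non-singular separating curve of bidegree $(5,5)$ on $X$. It has genus $16$ and $l=17-2r$ ovals, for an integer $r\ge0$.

The \emph{level} $N(p)\in\{0,\dots,5\}$ of $p\in\R X\setminus\R A$ is the number of points of $A_+$ on the line $z=p$. It is locally constant and grows by $1$ when one crosses $\R A=\partial A_+$ from right to left. The other half gives $5-N$. So a complex scheme is a real scheme with the function $N$, up to $N\mapsto5-N$. An oval is \emph{empty} if it bounds a disc containing no other oval. Its \emph{sign} $\e=\pm1$ is the level inside minus the level outside.

Unless $\R A$ is a nest of depth $5$, we have $r\le5$ and there are at most two non-empty ovals \cite[Corollaries 2.2, 2.5]{Man20}. Suppose there are two, $J_1$ and $J_2$. They cut the sphere into a disc $V_1$, an annulus $V_0$ and a disc $V_2$. These contain respectively $\beta\ge1$, $\alpha\ge0$ and $\gamma\ge1$ empty ovals, with sums of signs $b,a,c$. Let $N_1,N_0,N_2$ be their levels outside the empty ovals. We call
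\[(r;\,N_1N_0N_2;\,b,a,c)\]
the \emph{orientation type} and $(\beta,\alpha,\gamma)$ the \emph{size}. Together they encode the complex scheme, and we consider them up to exchanging $V_1$ with $V_2$ and $A_+$ with $A_-$. A size is \emph{admissible} for an orientation type if
\begin{itemize}
\item $\alpha+\beta+\gamma=15-2r$, and $\beta-|b|$, $\alpha-|a|$, $\gamma-|c|$ are even and non-negative;
\item $\alpha\equiv1\pmod4$ when $r=0$.
\end{itemize}
The second condition is Mikhalkin's congruence \cite{Mik94}.

\subsection{Main results}
\begin{thm}[At most one non-empty oval]\label{thm:one}
If $A$ does not have exactly two non-empty ovals, its complex scheme is one of the following:
\begin{enumerate}
\item the nest of depth $5$, with levels $0,\dots,5$;
\item $13$ empty ovals, $7$ of them positive, in a region of level $2$;
\item one non-empty oval with $\beta\ge1$ and $\gamma\ge1$ empty ovals on its two sides, where $\beta+\gamma=16-2r$. Either the levels are $(3,2)$ and the sums of signs are $(b,c)=(r-2,2-r)$, or the levels are $(2,1)$ and $(b,c)=(r,2-r)$. Here $\beta-|b|$ and $\gamma-|c|$ are even and non-negative, and $\beta\equiv2\pmod4$ if $r=0$.
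\end{enumerate}
All these $39$ complex schemes are realizable.
\end{thm}

\begin{thm}[Two non-empty ovals]\label{thm:two}
The orientation types of the curves $A$ with two non-empty ovals are exactly the $36$ types of the following table, whose entries are the triples $(b,a,c)$.
{\small\[
\begin{array}{c|l|l|l|l}
r&321&212&323&434\\\hline
0&(-1,1,1),\ (0,-1,2)&(0,1,0)&(-1,1,-1)&(-1,-1,-1)\\\hline
1&(-1,2,0),\ (0,0,1),\ (1,-2,2)&(1,0,0)&(0,0,-1)&(0,-2,-1)\\\hline
2&(-1,3,-1),\ (0,1,0),\ (1,-1,1)&(2,-1,0)&(1,-1,-1)&(1,-3,-1)\\
 &&(1,-1,1)&(0,-1,0)&(0,-3,0)\\\hline
3&(0,2,-1),\ (1,0,0),\ (2,-2,1)&(3,-2,0)&(2,-2,-1)&(1,-4,0)\\
 &&(2,-2,1)&(1,-2,0)&\\\hline
4&(1,1,-1),\ (2,-1,0)&(3,-3,1)&(2,-3,0)&(1,-5,1)\\
 &&&(1,-3,1)&\\\hline
5&(1,2,-2),\ (2,0,-1)&&&
\end{array}\]}
Each of them is realizable with every admissible size, except possibly in the following $17$ cases:
\[
\begin{array}{ll}
(0;434;-1,-1,-1):&\text{the four sizes with }\alpha=1,\text{ and }(1,5,9),\ (3,5,7);\\
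(1;434;0,-2,-1):&\text{the five sizes with }\alpha=2,\text{ and }(2,4,7),\ (6,4,3);\\
(2;434;1,-3,-1):&(1,3,7),\ (5,3,3);\\
(2;321;-1,3,-1):&(7,3,1),\ (3,3,5).
\end{array}\]
\end{thm}
\begin{proof}[Proof of Theorems \ref{thm:one} and \ref{thm:two}]
The restrictions are collected in Section \ref{ss:list}. The curves are constructed in Propositions \ref{p:c1}--\ref{p:c4}.
\end{proof}

The two theorems list $1,5,18,53,98,119,60$ complex schemes for $l=5,7,\dots,17$. We do not know whether the $17$ exceptional ones exist. The classification is complete for $l\le11$, and for maximal curves whose levels are not $434$.

\begin{rem}
The list of type I schemes in \cite[Theorem 1.12]{Man20}, read with $\gamma=0$, contains $9$ and $5\sqcup\langle1\rangle$. By Theorem \ref{thm:one} these two must be omitted. They contradict the complex orientation formula.
\end{rem}

\subsection{Structure of the paper}
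Section \ref{s:res} proves the restrictions. In contrast with real schemes, the classical restrictions are far from sufficient. Section \ref{s:tools} presents the construction tools, and Section \ref{s:con} applies them.

\section{Restrictions}\label{s:res}
We use \emph{Fiedler's rule} \cite{Fie83}. Suppose that two real intersection points of separating curves $A$ and $G$ collide at a simple tangency and become imaginary. Then the one in $A_+$ lies in $G_+$ if and only if the complex orientations agree at the tangency.

\subsection{Circles and the complex orientation formula}
For a closed disc $D\subset\R X$ with boundary transverse to $\R A$, put
\[\nu(D)=\sum_{j=1}^5\chi(D\cap\{N\ge j\}),\qquad\nu'(D)=\sum_{j=1}^5\chi(D\cap\{N<j\}),\]
where the sets in braces are taken with their closures. An empty oval whose disc lies in $D$ contributes $\e$ to $\nu$ and $-\e$ to $\nu'$.

\begin{prop}\label{p:disc}
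Let a circle meet $\R A$ transversally in $2k$ points and bound the discs $D,D'$. Then $\nu(D)\le5$ and $\nu(D)+\nu(D')=5+k$. Moreover,
\begin{equation}\label{e:rok}
\int N\,d\chi=5,\qquad\int N^2\,d\chi=25.
\end{equation}
\end{prop}
\begin{proof}
Let $n(D)$ be the number of points of $A_+$ on the half of the complexified circle that $z$ maps onto $D$. For a small disc around $p$ we have $n=N(p)$ and $\nu'=5-N(p)$. Now let the disc grow. By Fiedler's rule, $n$ changes only at tangencies where the higher level is on the side of $D$. There, either two real points appear, $n$ drops by $1$ and $\nu'$ grows by $1$, or the reverse happens. Other tangencies do not change $\nu'$. Thus $n+\nu'=5$.

In the same way $A_-$ has $5-\nu(D)$ points on that half. Since $A_-$ has $5-k$ points on the whole complexified circle, the first two assertions follow. For $k=0$ they give $\int N\,d\chi=5$. Zvonilov's formula (\cite{Zvo83}, \cite[Proposition 2.4]{Man20}) reads $2\int N^2d\chi-(\int N\,d\chi)^2=25$, which gives the last equality.
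\end{proof}

With two non-empty ovals, \eqref{e:rok} becomes
\begin{align}
\text{levels }(n+1,n,n-1):&\quad a+b+c=5-2n,\quad b-c=r+(n-1)(n-4);\label{e:par}\\
\text{levels }(n+1,n,n+1):&\quad a+b+c=3-2n,\quad b+c=r+(n-1)(n-4).\label{e:anti}
\end{align}

Until Section \ref{ss:list}, $A$ has two non-empty ovals. We mark a generic point inside each empty oval and give it the sign of that oval. We speak of $\beta$-, $\alpha$- and $\gamma$-points.

Place a $\gamma$-point $q$ at infinity. Lines of the plane are then circles through $q$, and conics are curves of bidegree $(2,2)$ with a node at $q$. They meet $A$ in $10$ and $20$ points respectively. We get two facts, which also hold with $\beta$ and $\gamma$ exchanged.
\begin{itemize}
\item[(L)] A line through a $\beta$-point and another marked point meets $J_1$ exactly twice, and the sums of signs on its two sides are equal. In particular, the convex hull of the $\beta$-points lies in $V_1$.
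\item[(H)] A hyperbola through five marked points cannot have $\beta$-points on both branches.
\end{itemize}
Indeed, such a line has $10$ real intersections, so $\nu(D)=\nu(D')$. Such a hyperbola would meet $J_1$, $J_2$ and the oval of $q$ four times each, which gives $22$ intersections in all.

\subsection{Deep nests}
The next statement is an analogue for the ellipsoid of Orevkov's formulas for deep nests \cite{Ore99}; see also \cite{Wel03}.

\begin{prop}\label{p:nest}
In \eqref{e:par} we have $n\in\{2,3\}$. In \eqref{e:anti} we have $b,c\ge(n-1)(n-4)/2$.
\end{prop}
\begin{proof}
Place a $\beta$-point $p$ at $0$ and a $\gamma$-point $q$ at $\infty$. Four ovals separate $p$ from $q$; let $m$ of them be counterclockwise. For any other oval $o$, let $\mu(o)$ be the number of these $m$ ovals separating $o$ from $q$, minus the number separating $o$ from $p$. Put $u=N(p)$ and $v=5-N(q)$. We claim that
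\begin{equation}\label{e:nest}
\sum_o\e(o)\mu(o)\ge3m-uv.
\end{equation}

Let $t=z/w$ and let $S$ be the closure of $A_+\cap\{|t|<1\}$. The fiber $t=e^{2i\theta}$ is the line $z=\xi e^{i\theta}$, $w=\xi e^{-i\theta}$. It has $8$ or $10$ real points on $A$. Its points on $S$ are the \emph{forward} real points, where $\theta$ increases along $\R A$, and, in the first case, one imaginary point $\xi=\zeta$. So $S$ covers the unit disc with degree $2m+1$. Let $B$ be the number of its branch points. Over $t=0$ it has $u$ points with $z=0$ and $v$ points with $w=\infty$. Hence the function
\[\Delta(t)=\prod_{i<j}\frac{(z_i-z_j)^2}{z_iz_j},\]
formed from the points of $S$ over $t$, has winding number $B-uv$ along $|t|=1$.

We compute this winding number in another way. Where all ten points are real, $\Delta$ is real and non-zero. Over any other interval, $\zeta$ travels from a real tangency $\xi_1$ to a real tangency $\xi_2$, and $\arg\Delta$ changes by $\pi\sgn(\operatorname{Im}\zeta)\,(h(\xi_1)-h(\xi_2))$. Here
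\[h(\xi)=\sum_i\sgn(\xi-\xi^{(i)})-m\sgn\xi,\]
the sum being over the $2m$ forward points $\xi^{(i)}$ other than $\xi$. By Fiedler's rule, each tangency therefore contributes $e\mu/2$ to the winding number. In this expression $\mu$ is the number of forward points beyond the tangency on its ray minus the number before it. The sign $e$ is $1$ if the outer of the two merging branches is the forward one, and $-1$ otherwise.

An interval with ten real points carries either an oval $o$ or a zigzag of one of the four ovals. An oval contributes $\e(o)\mu(o)$. A zigzag contributes $-1$ on a counterclockwise oval and $0$ on a clockwise one. If there are $Z$ zigzags of the first kind, then $B+Z-uv=\sum\e(o)\mu(o)$.

Add to $S$ collars in $A_+$ of the $m$ counterclockwise ovals. This attaches $Z$ bands. The boundary of the new surface consists of these $m$ ovals and one more circle, which follows $\zeta$. Since $A_+$ is connected, every component of the new surface contains this last circle, so the surface is connected. Thus $2m+1-B-Z\le1-m$, which proves \eqref{e:nest}.

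Now substitute the data. For levels $(n+1,n,n+1)$ with $\e(p)=-1$ and $\e(q)=1$, we have $m=1$, and \eqref{e:nest} reads $(b+1)-a-(c-1)\ge3-n(3-n)$. By \eqref{e:anti}, this is $2b\ge(n-1)(n-4)$. The bound on $c$ is symmetric. For levels $(n-1,n,n+1)$ and the same signs, $m=0$ and we get $(n-2)(3-n)\ge0$. In both cases the three other choices of $\e(p),\e(q)$ give the same inequality.
\end{proof}

\subsection{Separating morphisms}
We follow Orevkov's method \cite{Ore21}, which is applied to other surfaces in \cite{Man22}. The new point is to replace a double real curve by a pair of conjugate twisted cubics.

\begin{prop}\label{p:abel}
For levels $321$ we have $-2\le a\le3$.
\end{prop}
\begin{proof}
Sort the ovals into two classes by the parity of the lower adjacent level. The classes have $8-r+a$ and $9-r-a$ ovals. By Gabard's theorem \cite[Theorem 7.1]{Gab06}, there is a morphism $f:A\to\mathbb CP^1$ with $f^{-1}(\R P^1)=\R A$ of degree at most $(16+l+1)/2=l+r$. A real fiber $Y$ of $f$ meets every oval, so it suffices to show that each class carries at least $6$ points of $Y$.

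Let $F=0$ be an equation of $A$. The holomorphic forms on $A$ are $H\,dz/F_w$ with $H$ of bidegree $(3,3)$, and their traces under $f$ vanish. This gives a relation $\sum_{y\in Y}\lambda_yH(y)=0$. The real numbers $\lambda_y$ are positive on one class and negative on the other, because $dz/F_w$ orients $\R A$ as the boundary of $\{F>0\}$.

If one class carries at most five points, choose a complex form $s\ne0$ of bidegree $(2,1)$ vanishing at them. Let $\bar s$ be the conjugate form and take $H=s\bar s$. Since $H\ge0$ on $\R X$, the form $s$ vanishes on all of $Y$. But $s$ either has at most five real zeros, or shares a factor with $\bar s$, and then its real zeros lie in a circle and one more point. So $Y$ meets at most six ovals, whereas $l\ge7$.
\end{proof}

\subsection{Auxiliary curves of low degree}
\begin{prop}\label{p:sep}
If $l\ge9$, $\alpha\ge1$, $b>0$ and $N_1>N_0$, then $N_1+b\le5$.
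\end{prop}
\begin{proof}
We first show that a circle separates the $\beta$-points from the other marked points. Place a $\gamma$-point $q$ at infinity and lift the plane to a paraboloid. We need the convex hull of the lifted $\beta$-points to lie below that of the other points. By (L), no other point lies in the planar hull of the $\beta$-points. So it suffices to compare the heights over a crossing of segments $xx'$ and $yy'$, where $x,x'$ are $\beta$-points and $y,y'$ are not.

Suppose that $xx'$ passes above $yy'$. On the round sphere, this means that the chord $xx'$ pierces the triangle $qyy'$, so the five points span a bipyramid. For each side of the triangle, multiply the equations of the two adjacent faces, normalized to be positive inside. At a sixth marked point $g$, two of these three products have the same sign. Let $v$ be the common vertex of the two corresponding sides.

Place $v$ at infinity. The other four points form a convex quadrilateral with diagonal $xx'$, and $g$ lies beyond an even number of its sides. The conic through these four points and $g$ therefore meets the interior of the quadrilateral. So it is a hyperbola with two adjacent vertices on each branch. By (H), $v\ne q$.

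Say $v=y$, with $x,y'$ on one branch and $x',q$ on the other. With $q$ at infinity, this curve is a cubic with a node at $y$. Its convex loop passes through $y,x,y'$, and $x'$ is on the unbounded part. The segment $xx'\subset V_1$ leaves the loop through the arc from $y'$ to $y$. Hence the curve meets $J_1$ six times. It also meets $J_2$ twice and the six empty ovals $14$ times. The total $22$ is impossible.

So there is a round disc $D$ containing the $\beta$-points and no other marked point. The only ovals it can contain are $J_1$ and those in $V_1$. Let $\beta_\pm$ count the positive and negative $\beta$-points. Then $\chi(D\cap\{N\ge j\})$ is at least $1$ for $j<N_1$, at least $1-\beta_-$ for $j=N_1$, and at least $\beta_+$ for $j=N_1+1$. Thus $N_1+b\le\nu(D)\le5$.
\end{proof}

\begin{prop}\label{p:cubic}
The type $(4;212;2,-3,2)$ does not occur.
\end{prop}
\begin{proof}
There would be four positive points of level $3$, spanning a tetrahedron in $\R^3$, and three negative points $y_1,y_2,y_3$ of level $0$. By (L), each face has exactly two of the $y_i$ on its inner side. So eight of their twelve barycentric coordinates are positive. Since all the points lie on a sphere, the three points have $3$, $3$ and $2$ positive coordinates.

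The plane through an edge and $y_i$ separates the other two vertices if and only if it separates the other two $y_j$. This follows from $\nu(D)=\nu(D')$ if its circle meets both $J_1$ and $J_2$. If it misses $J_2$, say, then $V_2$ contributes $3$ to $\nu$ on one side. The inequality $|\nu(D)-\nu(D')|\le5-k$ then forces both $y_j$ onto that side.

Such a plane separates the other two vertices exactly when the corresponding coordinates of $y_i$ have the same sign. This happens for $3+3+2=8$ planes. For each of the six edges it happens once or three times, the latter when the edge pierces the triangle $y_1y_2y_3$. So some edge $y_4y_5$ pierces this triangle.

Let $G=\{s=0\}$ be the curve of bidegree $(2,1)$ through $y_1,\dots,y_5$. These are its only real points. Its local intersection numbers $\iota_i$ with $\R X$ are the signs of the Jacobian $|s_z|^2-|s_w|^2$, and $\sum\iota_i=1$. By the Euler--Jacobi formula for $s,\bar s$ and the forms of bidegree $(1,1)$, they are the signs in the affine relation between the five points. So $\iota=(1,1,1,-1,-1)$.

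The cycle $A_+-\sum N(R)R$, summed over the regions $R$, is homologous to five times a line $z=\mathrm{const}$. Hence $A_+\cdot G=5+\sum\iota_iN(y_i)=-1$, which is impossible.
\end{proof}

\begin{prop}\label{p:max}
The type $(0;321;-2,3,0)$ does not occur.
\end{prop}
\begin{proof}
Here $\beta$ and $\gamma$ are even. Let $\Gamma$ be the set of $\alpha$- and $\beta$-points.

\emph{Step 1: a cyclic order.} Place a $\gamma$-point $q$ at infinity. The lines through a $\beta$-point order the other marked points cyclically. By (H), the $\beta$-points are in convex position, and any two of them give the same order to any three other points. So these orders come from one cyclic order on the $14$ finite marked points.

There are signs $\rho(y)$, equal to $1$ on the $\beta$-points, with the following property. If $x$ is a $\beta$-point and $x,y,y'$ are in cyclic order, the triangle $xyy'$ has orientation $\rho(y)\rho(y')$. For fixed $x$, the sign $\rho$ records the side of a suitable line through $x$; triangles with two $\beta$-vertices show that it does not depend on $x$. By (L), $\rho\e$ alternates along the cycle. Hence
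\begin{equation}\label{e:rho}
\sum_{\rho(y)=-1}\e(y)=\frac{1-\e(q)}2.
\end{equation}

Let $x,y,x',y'$ be in cyclic order, with $x,x'$ two $\beta$-points. We cannot have $\rho(y)=\rho(y')=-1$, since the two triangulations of $xyx'y'$ would give areas of opposite signs. So all points with $\rho=-1$ lie in one gap between consecutive $\beta$-points, the \emph{main gap}. If $\rho(y)=\rho(y')=1$, the quadrilateral is convex. A further point then lies beyond the side corresponding to its position if $\rho=1$, and beyond the three other sides if $\rho=-1$.

\emph{Step 2: $\rho=1$ on $\Gamma$.} Since $b=-2$, at least two gaps have negative $\beta$-points at both ends. In each of them $\sum\rho\e=1$, so by \eqref{e:rho} each contains a point with $\rho=1$. This gives a convex quadrilateral $xyx'y'$ with $y,y'\notin V_1$.

If $\rho(g)=-1$, the conic through such a quadrilateral and $g$ is a hyperbola, with the quadrilateral on the first branch and $g$ on the second. The first branch meets $J_1$ four times and $J_2$ twice, which exhausts the $20$ intersections. So $g$ is a $\gamma$-point.

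If $\e(q)=-1$, such a point $g$ exists. Then no $\gamma$-point $y$ lies outside the main gap: with $x,x'$ the ends of its gap, the first branch would meet $J_2$ four times. By \eqref{e:rho}, the $\gamma$-points contribute $-1$ to $\sum\rho\e$. So both gaps found above contain $\alpha$-points, and we may fix $\beta$-points $x,x'$ that are not adjacent in $\Gamma$.

\emph{Step 3: choice of $q$.} Apply (H) with $x$, and then $x'$, at infinity. It shows that the order of $\Gamma$, and the position in it of any other $\gamma$-point, do not depend on $q$. The position of $q'$ seen from $q$ equals that of $q$ seen from $q'$, since both are read off from the circles $xqq'$ and $x'qq'$. So all $\gamma$-points have the same position in $\Gamma$.

Place $x$ at infinity and fix another $y\in\Gamma$. The sign $\rho(q')$ seen from $q$ is now, up to a constant factor, the orientation of the triangle $qq'y$. Since $y$ is outside the convex hull of the $\gamma$-points, we can choose $q$ so that $\rho=-1$ on all the others. Then \eqref{e:rho} gives $\e(q)=-1$. We place this $q$ at infinity for the rest of the proof.

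Cut the cycle at the $\gamma$-points. Then $\Gamma$ becomes a word in the letters $\alpha,\beta$, with alternating signs of sum $1$. Deleting two equal adjacent letters preserves $a$, $b$ and the parity of the number of subsequences $\alpha\beta\alpha\beta$. The reduced word is $\alpha\beta\alpha\beta\alpha$, so this number is odd.

\emph{Step 4: a parity count.} Fix such a subsequence $y,x,y',x'$. Follow the hyperbolas having these four points on the first branch, starting from the pair of lines $yx$, $y'x'$. Let $D_1,D_2$ be the convex regions bounded by the two branches. At the start $D_2$ contains all finite $\gamma$-points, and it then recedes to infinity. Put $f=\sum\e\cdot(1_{D_1}-1_{D_2})$, summed over the finite marked points, with weight $1/2$ for boundary points. At the start $f=0$, by (L).

Call a passage through a fifth marked point an \emph{event}. At the start and at each event, all $20$ intersections with $A$ are real. The argument of Proposition \ref{p:disc}, applied to the half of the conic with boundary $\partial D_1-\partial D_2$, shows that $\nu'(D_1)+\nu'(\R X\setminus\operatorname{int}D_2)$ has the same value at all these moments. Compare an event with the start.
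\begin{itemize}
\item The contribution of $J_1$ is the same, because $V_1\cap D_1$ contains the segment $xx'$.
\item The contribution of $J_2$ has dropped by $1$, because now $D_2\subset V_2$.
\item The contribution of the empty ovals has changed by $1/2-f$, because one more of them is crossed.
\end{itemize}
So $f=-1/2$ at every event, and the $k$-th event changes $f$ by $(-1)^k$.

A $\gamma$-point leaving $D_2$ changes $f$ by its sign. There are $2s+1$ finite $\gamma$-points, $s$ of them negative, so the sum of the indices $k$ of their events is congruent to $s$ modulo $2$. On the other hand $1+\dots+(2s+1)\equiv s+1$. Hence the number of pairs formed by an event in $\Gamma$ and a later event at a $\gamma$-point is odd.

Sum this over all subsequences $\alpha\beta\alpha\beta$. We obtain a set $Y$ of five points of $\Gamma$, containing an odd number of such subsequences, whose hyperbola has a $\gamma$-point $g$ inside $D_2$. The word of $Y$ is $\alpha\beta\alpha\beta\alpha$ or $\beta\alpha\beta\alpha\beta$. The latter gives $22$ intersections, so it is the former.

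\emph{Step 5: the contradiction.} Let $K$ be the curve of bidegree $(2,2)$ through $Y$, $q$, $g$ and an eighth marked point. In the plane it is a cubic with one real point at infinity. It meets the hyperbola in $Y$ and one more point.

Suppose that the component of $\R K$ through $g$ lies in $D_2$. Projecting from a point inside it, we see that the other component passes through $q$, and through $Y$ in the order $\alpha\beta\alpha\beta\alpha$.

Otherwise, the arc through $g$ leaves $D_2$ at the sixth intersection point on one side. On the other side it passes through $q$ into $D_1$ and reaches $Y$. No arc of $\R K$ in $V_1$ can then join the two $\beta$-points of $Y$, since together with the first branch it would bound a disc that $\R K$ enters exactly once.

In both cases $K$ meets $J_1$ at least four times and $J_2$ at least twice. With the eight empty ovals, this gives $22>20$ intersections.
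\end{proof}

\subsection{The lists}\label{ss:list}
If all ovals are empty and lie in a region of level $n\le2$, then \eqref{e:rok} gives $l=25-10n+2n^2$. Mikhalkin's congruence excludes $l=17$, so $l=13$.

With one non-empty oval and levels $(n+1,n)$, $n\le2$, we get $b+c=4-2n$ and $b=r+(n-1)(n-4)$. For $n=0$ this gives $c\le0$, although all ovals in a region of level $0$ are positive. For the nest, \eqref{e:rok} forces the levels $0,\dots,5$. With the congruence, this is the list of Theorem \ref{thm:one}.

In \eqref{e:par}, Proposition \ref{p:nest} lets us take the levels $321$, and Proposition \ref{p:abel} leaves three triples for each $r$. Proposition \ref{p:max} removes $(-2,3,0)$ for $r=0$. Proposition \ref{p:sep}, applied to $V_2$ and $A_-$, removes $(0,3,-2)$ for $r=4$. The triple $(3,-2,0)$ for $r=5$ has no admissible size.

In \eqref{e:anti}, $n=0$ would give $a<0$ at level $0$, and $n=4$ would give $b+c\ge0$ at level $5$. Both are impossible. For $n=1,2,3$, admissibility forces $r\le4$. Propositions \ref{p:nest}, \ref{p:sep} and \ref{p:cubic} then leave the last three columns of the table.

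\section{Construction tools}\label{s:tools}
We use the standard smoothing rule \cite{Fie81}. Take a real nodal curve whose normalized components are separating, with halves chosen so that each imaginary node joins two chosen halves or two unchosen ones. If all real nodes have real branches and are smoothed in accordance with the orientations, the result is separating and inherits these orientations.

\subsection{Hirzebruch surfaces and the quadratic cone}\label{ss:cone}
A curve of bidegree $(k,m)$ on the Hirzebruch surface $\Sigma_n$ has an equation $\sum_{j\le k}p_j(x)y^j=0$ with $\deg p_j\le m+n(k-j)$. It meets the exceptional section $E$ over the roots of $p_k$.

Curves of bidegree $(k,0)$ on $\Sigma_2$ are the curves of degree $2k$ on the cone $\mathbb P(1,1,2)$, with coordinates $x_0,x_1,y$ and $x=x_1/x_0$. Adding two \emph{poles} $y=\pm\infty$ turns the cylinder $\R\Sigma_2\setminus E$ into a sphere. By \cite[Proposition 3.2]{Man20}, smoothing the cone carries a non-singular curve of bidegree $(5,0)$ to a curve of bidegree $(5,5)$ on $X$ with the same arrangement on the sphere. This is an equivariant isotopy of the complex curve, so it preserves the type and the complex orientations. All our curves are built on the cone.

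Let $C$ be a separating curve of bidegree $(k,m)$ on $\Sigma_2$, with $m\ge2$ and no real point on $E$. Suppose that its points on $E$ over $\operatorname{Im}x>0$ lie in one half. For small $\delta$, the curve
\[C+\delta(1+x^2)^{(m-2)/2}y^{k+1}=0\]
is a separating smoothing of $C\cup E$, of bidegree $(k+1,m-2)$. We call this \emph{adding $E$}. It creates one oval, around either pole according to the sign of $\delta$. This oval is oriented by increasing $x$ exactly when the half above is $C_+$.

\subsection{Gluing trigonal curves}
We consider separating curves $T$ of bidegree $(3,m)$ with no real point on $E$. Their real parts consist of ovals and a \emph{long component}, which meets each fiber once except over its zigzags. We orient the long component by increasing $x$. An oval is positive if it is counterclockwise. By Fiedler's rule, consecutive ovals have opposite signs.

Write $\w d$ for a positive oval above the long component or a negative one below it, $\w i$ for any other oval, and $\w z$ for a zigzag. This gives a cyclic word. It is unchanged by $y\mapsto-y$ and reversed by $x\mapsto-x$. We use two basic curves.
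\begin{itemize}
\item A plane cubic with an oval, projected from a point lying on six real tangents, gives the word $\w{zdz}$ on $\Sigma_1$.
\item On $\Sigma_0$, orient the lines $y=\pm1/2$ by increasing $x$ and the graph $y=(1-x^2)/(1+x^2)$ by decreasing $x$. Smoothing their union gives a curve $T_0$ of bidegree $(3,2)$ with word $\w{zdzd}$. Its point on $E$ over $x=i$ lies in the negative half.
\end{itemize}
The following operations are versions of the gluings of \cite{Ore03,DIK08,DIZ14}.

\begin{prop}\label{p:glue}
\begin{enumerate}
\item Curves on $\Sigma_n$ and $\Sigma_{n'}$ with words $\w zW$ and $\w zW'$ give a curve on $\Sigma_{n+n'}$ with word $\w iW\w iW'$.
\item Inserting $\w{zdz}$ anywhere in the word of a curve on $\Sigma_n$ gives the word of a curve on $\Sigma_{n+1}$.
\end{enumerate}
In both cases the points on $E$ persist and stay in the same halves.
\end{prop}
\begin{proof}
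Viro's theorem \cite{Vir06} glues two trigonal curves along fibers in which their triples of roots agree up to a real affine map. The result is a smoothing of their union, joined at three points.

For (1), choose fibers through the two zigzags. Every triple of distinct real points occurs, up to an affine map, along a zigzag, and the orientations of the three branches match. After applying $y\mapsto-y$ to one curve if necessary, the four half-zigzags form two ovals, both of kind $\w i$.

For (2), choose fibers with one real root $y_0$, and let $\zeta$ be the root in $T_+$. The only affine invariant is $(\operatorname{Re}\zeta-y_0)/\operatorname{Im}\zeta$. By Fiedler's rule it runs over all of $\R$ between the two zigzags of the cubic. So we can match the roots and the halves.
\end{proof}

For $m=0$, any set of ovals can be contracted to solitary nodes through trigonal curves, by contracting the corresponding segments of the dessin d'enfant. See \cite{Ore03} and \cite[proof of Proposition 4.3]{Man20}.

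\subsection{From trigonal curves to the ellipsoid}
Let $T$ be as above, of bidegree $(3,0)$ on $\Sigma_6$. Write $\w U$ for its upper ovals and $\w L$ for its lower ones. We use the degeneration of the quadric to $\mathbb P(1,2,9)$, one of the surfaces of \cite{HP10}.

\begin{prop}\label{p:trig}
Mark an upper oval of $T$ and choose a gap between consecutive ovals. Reading from the mark to the right, write the other ovals as $W_1|W_2$, with the bar at the gap. Then there is a separating curve of bidegree $(5,5)$ on $X$ with levels $(n+1,n,n-1)$ such that:
\begin{itemize}
\item $V_2$ contains the lower ovals of $W_1$, $V_1$ contains those of $W_2$, and $V_0$ contains the upper ovals of both;
\item the signs are kept on $W_1$ and reversed on $W_2$.
\end{itemize}
Here $n=2$ if the oval before the gap is positive, and $n=3$ otherwise. We allow $J_1$ or $J_2$ to be empty.
\end{prop}
\begin{proof}
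Contract the marked oval to a node over $x=0$. Send to $x=\infty$ a vertical tangent of an oval at an end of the gap. After a shift of the fiber coordinate $Y$, the equation of $T$ is
\[Y^3+P_6Y^2+xP_{10}Y+x^2P_{15}=0,\]
with $\deg P_j\le j$ and equality for $j=6,15$.

In $\mathbb P(1,1,2,3)$, with coordinates $x_0,x_1,y,s$, consider
\[X_t=\{x_0y=x_1^3+ts\},\qquad C_t=X_t\cap\{x_1s^3+\Phi_4s^2+\Phi_7s+\Phi_{10}=0\}.\]
The forms $\Phi_j(x_0,x_1,y)$ have degree $j$ and restrict to $P_6,P_{10},P_{15}$ at $(1,x,x^3)$. For $t\ne0$, eliminating $s$ identifies $X_t$ with the cone and $C_t$ with a curve of degree $10$.

In the chart $x_0=1$, with coordinates $(x,s)$, the substitution $Y=xs$ identifies $C_0$ with an open part of the normalization of $T$. On $x_0=0$ there are two more points. One is a smooth point, the point of tangency. The other is $[0:0:0:1]$. There we can eliminate $x_1$, and the family becomes $x_0y+\dots=t$ modulo the action of $\mu_3$ with weights $(1,2)$.

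So $C_0$ is the normalization of $T$ with the points of the long component over $0$ and $\infty$ joined into a node. The two signs of $t$ give the two smoothings of this node. Choose the one that respects the orientation. Then $C_t$ is non-singular and separating. The two arcs of the long component, over $x<0$ and $x>0$, close up separately into ovals $J_1$ and $J_2$.

Outside a large disc of the $(x,s)$-plane, the sphere contains only the arcs closing $J_1$, $J_2$ and the tangent oval. So the arrangement can be read in this plane. The upper ovals lie in the region between the two arcs, which contains the line $x=0$. The map $s=Y/x$ reverses the orientation exactly over $x<0$. This gives the positions and the signs, and $a+b+c=5-2n$ gives $n$.
\end{proof}

The next construction is a case of the patchwork of \cite[Section 4]{Man20}.

\begin{prop}\label{p:four}
Suppose the ovals of $T$ read $\w L^\beta\w U^j\w L^\gamma\w U^{j'}$ with $j,j'\ge2$. Then there is a curve with levels $434$ and size $(\beta,j+j'-1,\gamma)$, such that $-b$ and $-c$ are the sums of signs of the two lower blocks.
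\end{prop}
\begin{proof}
Contract the first and the last oval of each upper block. The equation becomes $Y^3+p_2Y^2+p_1p_3Y+p_0p_3^2=0$, where $p_3$ vanishes at the four nodes and is positive over the lower blocks. The substitution $Y=p_3y$ gives a curve $C$ of bidegree $(3,4)$ on $\Sigma_2$. Its long component and $\R E$ bound four lobes, alternately at the lower and the upper pole. The lobes contain the lower ovals, and $C>0$ just outside them.

For small $\delta\ne0$, the curve $C+\delta(1+x^2)y^4=0$ is a separating smoothing of $C\cup E$, for a suitable orientation of $\R E$. For $\delta>0$ the lobes become four separate ovals, two of them empty. Adding $E$ once more creates an empty oval in $V_0$, whose sign depends on the choice of the pole.

With the half for which $N_1=N_2>N_0$, we obtain two curves with the stated $b,c$ and different values of $a$. By Section \ref{ss:list}, their levels are $323$ and $434$.
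\end{proof}

\subsection{Doubling a rational curve}
On the cone, let $Q$ be one of the forms $x_1$, $y$, or $x_0y-\varphi(x_0,x_1)$ with $\varphi(1,x)$ a monic cubic. Let $e\in\{1,2,3\}$ be its degree. On the sphere, $\R Q$ is a circle if $e=2$, and an arc joining the poles otherwise.

Let $R$ be a non-singular separating curve of even degree $m$, transverse to $Q$, such that $\R Q$ meets only one oval $O$ of $R$. The intersection points cut $\R Q$ into \emph{segments}. For $e$ odd there are also two \emph{ends}, which reach the poles.

To \emph{bridge} a segment is to perform surgery on $O$ along it: cut $O$ at its two endpoints and insert two parallel copies of the segment. If two consecutive segments are bridged, their common endpoint splits into two nearby points of $O$, in either order.

\begin{prop}\label{p:double}
Put $h=\lceil e(e+m)/2\rceil$. Bridge all segments but $t$, where $t\ge1$ if $e=2$. Along the unbridged segments and the ends, place $h-t$ new empty ovals if $e=2$, and $h-t-1$ otherwise, with an odd number on each unbridged segment. Let their signs alternate, the oval next to $O$ being positive on the higher side of $O$ and negative on the lower side. The resulting oriented scheme is realized by a separating curve of degree $2e+m$.
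\end{prop}
\begin{proof}
Consider
\begin{equation}\label{e:double}
Q^2R+2\delta QG_1+\delta^2G_0=0.
\end{equation}
Put $Q=\delta\xi$. As $\delta\to0$, this curve degenerates to the union of $R$ and the double cover $R\xi^2+2G_1\xi+G_0=0$ of $Q$. The two are joined by nodes at the poles of $\xi$, one over each point of $Q\cap R$. The cover is branched at the zeros of $\Delta=(G_1^2-RG_0)|_Q$, and also at the vertex if $e$ is odd. This makes $2h$ branch points.

Choose $\Delta$ with all zeros real and simple. It is positive on $h$ intervals, one of which ends at a pole if $e$ is odd. Each maximal group of intersection points joined by bridged segments gets its own interval, and each of the other intervals marks a new oval.

Choose $G_1$ by interpolation, with $G_1=\pm\sqrt\Delta$ at the points of $Q\cap R$ and arbitrary signs. Then $G_0=(G_1^2-\Delta)/R$ is a form on $Q$. Both $G_1$ and $G_0$ extend to the cone.

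The double cover is separating: its halves are the two sheets over the complement of the intervals. At the imaginary points of $Q\cap R$, choose the sign of $G_1$ so that the node joins matching halves.

Near a real intersection point, in local coordinates $u=R$ and $v=Q$, the curve is $uv^2+2\delta G_1v+\delta^2G_0=0$. So the thin strip over the interval is cut there. Each piece opens into the region on the other side of $O$, and the sign of $G_1$ selects the order of the two openings along $O$. A piece between two intersection points is a bridge. A piece with a free end is a finger, which does not change the scheme.

Along $\R Q$, the orientations of consecutive pieces and ovals alternate. Since each unbridged segment carries an odd number of ovals, these orientations agree with that of $O$ at all intersection points once they agree at one. The smoothing rule completes the proof.
\end{proof}

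\section{Construction}\label{s:con}
\subsection{Trigonal construction}
Erase the letters $\w z$ and cut a cyclic word between equal adjacent letters. The resulting \emph{blocks} lie alternately above and below the long component, and $y\mapsto-y$ exchanges the two sides. We record the lengths of the blocks. A subscript gives the end letter of an odd block.

\begin{prop}\label{p:words}
The following words, of total length $16-2r$, occur for curves of bidegree $(3,0)$ on $\Sigma_6$. All lengths are positive, and those without a subscript are even.
\begin{itemize}
\item $r=0$: $(13_{\w i},1_{\w i},1_{\w i},1_{\w i})$, $(9_{\w i},5_{\w i},1_{\w i},1_{\w i})$, $(7_{\w i},5_{\w i},3_{\w i},1_{\w i})$, $(5_{\w i},3_{\w i},5_{\w i},3_{\w i})$.
\item $r=1$: all $(k_{\w i},k'_{\w i})$, all $(k,1_{\w i},1_{\w i},k')$, and $(5_{\w i},2,4,3_{\w i})$, $(5_{\w i},4,2,3_{\w i})$.
\item $r=2$: $(12)$, all $(k,k')$, and some word $(k_{\w i},j,k'_{\w d},j')$ for each pair of odd numbers $(k,k')\ne(7,1),(3,5)$ with $k+k'\le8$.
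\item $r=3$: all $(k_{\w d},k'_{\w d})$ and all $(k,1_{\w d},1_{\w d},k')$.
\item $r=4$: all $(k_{\w d},1_{\w d},1_{\w d},k'_{\w d})$.
\item $r=5$: $\w{dddddd}$.
\end{itemize}
\end{prop}
\begin{proof}
Gluing $n$ cubics in a row by Proposition \ref{p:glue}(1) gives the words
\[\w{d\,i}\,e_2\,\w i\cdots\w i\,e_{n-1}\,\w{i\,d\,i}\,f_{n-1}\,\w i\cdots\w i\,f_2\,\w i.\]
For each $k$, one of $e_k,f_k$ is $\w d$ and the other is empty. Write $+$ when $e_k=\w d$ and $-$ otherwise. For $n=2$ we get $\w{didi}$. For larger $n$ we get the following blocks, all ending in $\w i$:
\[
\begin{array}{lll}
{+}:(7),&{+}{+}:(9,1),&{+}{-}:(5,5),\\
{+}{+}{+}:(11,1,1),&{+}{-}{+}:(5,5,3),&{+}{+}{+}{+}:(13,1,1,1),\\
{+}{+}{+}{-}:(9,5,1,1),&{+}{+}{-}{+}:(7,5,3,1),&{+}{-}{+}{-}:(5,3,5,3).
\end{array}\]
This settles $r=0$. By both parts of Proposition \ref{p:glue}, we may insert $\w d$, $\w{didi}$ or $\w{idididi}$ anywhere, raising $n$ by $1$, $2$ or $3$. In particular we may double any letter $\w d$.

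For $r=1$, insert $\w{idididi}$ into $(7)$ after an even number of letters, or double a $\w d$ in $(11,1,1)$ or in $(5,5,3)$.

For $r=2$, three copies of $\w{didi}$ give $(12)$. Appending $\w{didi}$ to $(7)$ and doubling a $\w d$ gives $(k,k')$. Two doublings in the long block of $(9,1)$ give $k=1$ and $k'=1,3,5,7$. Two doublings in one block of $(5,5)$ give $k=5$ and $k'=1,3$. For $k=3$, double a $\w d$ in $(7)$ and insert $\w{didi}$ to obtain $\w{idid|d|didi|idi}$ and $\w{id|did|didi|idi}$.

For $r=3$, make two doublings in $\w{didididi}$, or replace a $\w d$ in $(7)$ by $\w{dddd}$. For $r=4$, make four doublings in $\w{didi}$. For $r=5$, make five in $\w d$.
\end{proof}

\begin{prop}\label{p:c1}
All schemes of Theorem \ref{thm:one}, and all non-exceptional schemes of Theorem \ref{thm:two} with levels $321$, are realizable.
\end{prop}
\begin{proof}
The nest is a perturbation of five parallel circles. The scheme with $13$ empty ovals comes from Proposition \ref{p:trig} applied to $\w U^{12}$.

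For the other schemes of Theorem \ref{thm:one}, Proposition \ref{p:words} provides a word with $\beta$ upper and $\gamma$ lower ovals. Its upper signs sum to $r-2$. Put the gap just before the mark, so that $J_1$ is empty. A negative mark gives the levels $(2,1)$, and exists because $\beta\ge r$. A positive mark gives the levels $(3,2)$, and exists because in that case we may assume $\beta\ge\gamma$.

For the levels $321$, use the following words $W_1|W_2$, with a positive oval before the bar:
\[
\begin{array}{l|l}
W_1|W_2&(b,a,c)\\\hline
\w U^\alpha\w L^\gamma\,|\,\w L^\beta&(0,0,1),\ (0,1,0),\ (1,-1,1),\ (1,0,0)\\
\w L^\gamma\,|\,\w L^{\beta-1}\w{ULU}^{\alpha-1}&(-1,1,1),\ (-1,2,0),\ (2,-2,1),\ (2,-1,0)\\
\w U^{\alpha-1}\w{LUL}^{\gamma-1}\,|\,\w L^\beta&(0,-1,2),\ (1,-2,2),\ (0,2,-1),\ (1,1,-1)\\
\w L^\gamma\w U\,|\,\w U^{j-1}\w L^\beta\w U^{j'-1}&(-1,3,-1)\\
\w{LULU}\,|\,\w L&(1,2,-2)\\
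\w{LU}\,|\,\w{LUL}&(2,0,-1)\text{ with }\alpha=2
\end{array}\]
Once the marked $\w U$ is restored, each word is in Proposition \ref{p:words} up to reversal. In the fourth row $(k,k')=(\beta,\gamma)$.

The type $(5;321;2,0,-1)$ with sizes $(4,0,1)$ and $(2,0,3)$ remains. Contract the four upper ovals of $\w L^3\w{ULU}^3$ and follow the proof of Proposition \ref{p:four} with $\delta<0$. The lobes merge into two polar discs, containing $3$ and $1$ ovals. Adding $E$ puts one more oval into either disc. By Section \ref{ss:list}, these two real schemes have only the required orientations.
\end{proof}

\begin{prop}\label{p:c2}
The following schemes are realizable:
\begin{itemize}
\item $(0;434;-1,-1,-1)$ with sizes $(1,9,5)$, $(3,9,3)$, $(5,5,5)$;
\item $(1;434;0,-2,-1)$ with sizes $(4,4,5)$, $(2,6,5)$, $(4,6,3)$, $(2,8,3)$;
\item $(2;434;1,-3,-1)$ with all non-exceptional sizes;
\item $(1;212;1,0,0)$ with sizes $(1,0,12)$, $(1,10,2)$, and $(2;212;1,-1,1)$ with size $(1,9,1)$.
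\end{itemize}
\end{prop}
\begin{proof}
The first three items follow from Propositions \ref{p:four} and \ref{p:words}. In the third, $(k,k')=(\gamma,\beta)$.

For the last item, glue cubics and two copies of $T_0$ in a row. The rows (cubic, $T_0$, $T_0$, cubic) and (cubic, $T_0$, cubic, $T_0$) give the words $(12)$ and $(10,2)$. The row (cubic, $T_0$, $T_0$) gives $(9_{\w d})$, and inserting $\w d$ gives $(9_{\w d},1_{\w d})$. These are curves of bidegree $(3,4)$ on $\Sigma_2$, which we take in the form $\w L^{12}$, $\w U^{10}\w L^2$ and $\w U^9\w L$.

Their points on $E$ over $\operatorname{Im}x>0$ lie in the negative half. Add $E$ twice at the upper pole. Both new ovals are oriented against the long component. Going upwards, the levels are therefore $n-1,n,n-1,n-2$, and \eqref{e:rok} gives $n=4$. Passing to the other half gives the three schemes.
\end{proof}

\subsection{Final constructions by doubling}
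We always split the common endpoints of bridges so that no two bridges have interlacing endpoints on $O$. This is possible in all the cases below, and $k$ bridges then cut $O$ into $k+1$ ovals.

\begin{prop}\label{p:c3}
All remaining non-exceptional schemes of Theorem \ref{thm:two} are realizable, apart from those with $r=0$, $\alpha\in\{5,9\}$ and levels $212$ or $323$, which are treated in Proposition \ref{p:c4}.
\end{prop}
\begin{proof}
Apply Proposition \ref{p:double} to $Q=\{y=\varphi(x)\}$ and a curve $R$ of degree $4$ with two ovals $O,O'$ of opposite signs. Here $h=11$. Number the points of $\R Q\cap O$ by increasing $x$, and let $s_j$ be the segment from $j$ to $j+1$. We use three arrangements, with $\Lambda$ large and then $\eta>0$ small.
\begin{itemize}
\item[I.] $R=(2y+\Lambda x^2)^2-\Lambda^2(x^2-\eta)(x^2-2\eta)$ and $\varphi=(x-1)(x-2)(x-3)$. The oval $O$ is negative and passes through $x=\infty$. The order of the points on $O$ is $1,2,6,5,4,3$. The segment $s_2$ passes below $O'$. Bridging it closes the interior of $O$ into an annulus $V_0$ that separates the poles.
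\item[II.] The same $R$, with $\varphi=(x-1)(x^2+1)$. The order is $1,2,4,3$, and $s_2$ plays the same role.
\item[III.] $R=y^2+\eta(x^2-4)(x-3)(x-4)$ and $\varphi=x^3-x$. The oval $O$ is positive and lies over $[-2,2]$. The order is $1,4,5,6,3,2$. Bridging $s_3$ cuts the interior of $O$ into $V_1$ and $V_2$.
\end{itemize}
Each further bridge inside $O$ cuts off an empty oval with the sign of $O$. Each further bridge outside $O$ encloses an empty oval of the opposite sign.

Put $m_j$ ovals on each of the $t$ unbridged segments $s_j$, and $k,k'$ ovals on the ends. The only conditions are that the $m_j$ be odd and that $k+k'+\sum m_j=10-t$. In particular $k\equiv k'\pmod2$. For $k$ even we get the levels $323$ and the following schemes.
\[
\begin{array}{l|l|l|l}
&\text{unbridged}&(\beta,\alpha,\gamma)&(b,a,c)\\\hline
\mathrm I&\text{none}&(1+k,\ 1,\ 3+k')&(-1,1,-1)\\
&s_3&(1+k,\ 1+m_3,\ 2+k')&(-1,0,0)\\
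&s_1&(k,\ 1+m_1,\ 3+k')&(0,0,-1)\\
&s_3,s_4,s_5&(1+k,\ m_3+m_5,\ 1+m_4+k')&(-1,-2,2)\\
&s_1,s_3,s_4,s_5&(k,\ m_1+m_3+m_5,\ 1+m_4+k')&(0,-3,2)\\\hline
\mathrm{II}&\text{none}&(1+k,\ 0,\ 2+k')&(-1,0,0)\\
&s_1&(k,\ m_1,\ 2+k')&(0,-1,0)\\
&s_3&(1+k,\ m_3,\ 1+k')&(-1,-1,1)\\
&s_1,s_3&(k,\ m_1+m_3,\ 1+k')&(0,-2,1)\\\hline
\mathrm{III}&\text{none}&(1,\ 3+k+k',\ 1)&(-1,1,-1)\\
&s_1&(1+m_1,\ 2+k+k',\ 1)&(0,0,-1)\\
&s_1,s_5&(1+m_1,\ 1+k+k',\ 1+m_5)&(0,-1,0)\\
&s_1,s_2,s_5&(m_1,\ 1+m_2+k+k',\ 1+m_5)&(1,-2,0)\\
&s_1,s_2,s_4,s_5&(m_1,\ 1+m_2+m_4+k+k',\ m_5)&(1,-3,1)
\end{array}\]
For $k$ odd, the sizes are given by the same formulas. Arrangements I and II then give the levels $212$ and the sums $(b+1,a,c+1)$. Arrangement III gives the levels $434$ and the sums $(b,a-2,c)$.

Compare this with Theorem \ref{thm:two}, up to exchanging $V_1$ and $V_2$.
\begin{itemize}
\item For levels $323$ we obtain all sizes when $r\ge1$, and those with $\alpha=1,13$ when $r=0$.
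\item For levels $212$ we obtain all sizes when $r\ge1$ except the three of Proposition \ref{p:c2}, and those with $\alpha=1$ when $r=0$.
\item For levels $434$ we obtain all sizes for $(0,-3,0)$, $(1,-4,0)$ and $(1,-5,1)$, those with $\gamma=1$ and $\alpha\ge4$ for $(0,-2,-1)$, and $(1,13,1)$ for $(-1,-1,-1)$.
\end{itemize}
With Proposition \ref{p:c2}, this proves the statement.
\end{proof}

\begin{prop}\label{p:c4}
All schemes of Theorem \ref{thm:two} with $r=0$, $\alpha\in\{5,9\}$ and levels $212$ or $323$ are realizable.
\end{prop}
\begin{proof}
By Section \ref{ss:list}, it suffices to realize each size with $N_1=N_2>N_0$ and $a=1$.

\emph{The case $\alpha=9$.} Use \eqref{e:double} with $R=1$ and $Q=\{y=x^3-x\}$. This gives a curve of degree $6$ with five ovals of alternating signs, along arbitrary intervals of $\R Q$. Let a negative one, $O$, cover the three zeros of $x^3-x$, with $k$ ovals before it and $4-k$ after it. The circle $y=0$ meets $O$ in six points, which lie on $O$ in the order $1,4,5,6,3,2$.

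Now double this circle, bridging all segments but $s_3$, which carries $7$ ovals. The bridge from $6$ to $1$ closes the interior of $O$ into an annulus. The bridges $s_2,s_4$ put two positive ovals in the annulus, and $s_1,s_5$ cut off one oval on each side of it. So $a=1$ and the size is $(1+k,9,5-k)$, for $0\le k\le4$.

\emph{The case $\alpha=5$.} With $\Lambda$ large and $\eta>0$ small, put
\[G_1=\pm\Lambda(y-1)(y-2)(y-3),\qquad\Delta=y(y+\eta)\cdots(y+6\eta).\]
Then $G_1^2-\Delta$ has seven positive roots $y_1<\dots<y_7$: two near each of $1,2,3$, and a large one. The polynomial $G_1$ has one sign at $y_4,y_5$ and the opposite sign at $y_6,y_7$.

Take the trigonal curve $R$ on $\Sigma_2$ with word $\w{didi}$ and upper ovals. Place it so that a zigzag meets the fiber $x=0$ at $y_1,y_2,y_3$. Apply \eqref{e:double} with $Q=x_1$ and these $G_1,\Delta$, choosing the sign of $G_1$ so that the two bridges do not interlace. We get a curve $R'$ of degree $8$ with a non-empty oval $O$.

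The former upper side of $O$ contains the four ovals of $R$ and one oval cut off by a bridge. The former lower side contains four ovals, and it extends as a finger along $x=0$ that covers the upper pole. The fiber $x=0$ meets $R'$ at the zeros $y_4,\dots,y_7$ of $G_0$. They lie on this finger, on the side given by the sign of $G_1$. So the segment $y_5y_6$ crosses the finger from one side to the other.

Double the fiber again, now with $R'$, and bridge all three segments. The middle bridge cuts the finger and closes the upper side into an annulus with five ovals. For the half in which this annulus has the lower level, $a=1$. The other two bridges cut off one oval on each side of the annulus. The ends carry $k$ and $4-k$ new ovals. The size is $(5+k,5,5-k)$, for $0\le k\le4$.
\end{proof}

\begin{thebibliography}{Man22}\small
\bibitem[DIK08]{DIK08} A. Degtyarev, I. Itenberg, V. Kharlamov, On deformation types of real elliptic surfaces, \emph{Amer. J. Math.} 130 (2008).
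\bibitem[DIZ14]{DIZ14} A. Degtyarev, I. Itenberg, V. Zvonilov, Real trigonal curves and real elliptic surfaces of type I, \emph{J. reine angew. Math.} 686 (2014).
\bibitem[DK00]{DK00} A. Degtyarev, V. Kharlamov, Topological properties of real algebraic varieties: du c\^ot\'e de chez Rokhlin, \emph{Russian Math. Surveys} 55 (2000).
\bibitem[Fie81]{Fie81} T. Fiedler, Eine Beschr\"ankung f\"ur die Lage von reellen ebenen algebraischen Kurven, \emph{Beitr\"age Algebra Geom.} 11 (1981).
\bibitem[Fie83]{Fie83} T. Fiedler, Pencils of lines and the topology of real algebraic curves, \emph{Math. USSR-Izv.} 21 (1983).
\bibitem[FLT00]{FLT00} S. Fiedler-Le Touz\'e, \emph{Orientations complexes des courbes alg\'ebriques r\'eelles}, thesis, Rennes, 2000.
\bibitem[Gab06]{Gab06} A. Gabard, Sur la repr\'esentation conforme des surfaces de Riemann \`a bord et une caract\'erisation des courbes s\'eparantes, \emph{Comment. Math. Helv.} 81 (2006).
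\bibitem[HP10]{HP10} P. Hacking, Yu. Prokhorov, Smoothable del Pezzo surfaces with quotient singularities, \emph{Compos. Math.} 146 (2010).
\bibitem[Man20]{Man20} M. Manzaroli, Real algebraic curves of bidegree $(5,5)$ on the quadric ellipsoid, \emph{Algebra i Analiz} 32:2 (2020), 107--142. Numbering as in arXiv:1809.03946.
\bibitem[Man22]{Man22} M. Manzaroli, Obstructions for the existence of separating morphisms and totally real pencils, arXiv:2211.16805.
\bibitem[Mik94]{Mik94} G. Mikhalkin, Congruences for real algebraic curves on an ellipsoid, arXiv:alg-geom/9202016.
\bibitem[Ore99]{Ore99} S. Orevkov, Link theory and oval arrangements of real algebraic curves, \emph{Topology} 38 (1999), 779--810.
\bibitem[Ore01]{Ore01} S. Orevkov, Complex orientations of $M$-curves of degree 7, \emph{Amer. Math. Soc. Transl. Ser. 2} 202 (2001).
\bibitem[Ore03]{Ore03} S. Orevkov, Riemann existence theorem and construction of real algebraic curves, \emph{Ann. Fac. Sci. Toulouse Math.} 12 (2003).
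\bibitem[Ore21]{Ore21} S. Orevkov, Algebraically unrealizable complex orientations of plane real pseudoholomorphic curves, \emph{Geom. Funct. Anal.} 31 (2021), 930--947.
\bibitem[Rok78]{Rok78} V. Rokhlin, Complex topological characteristics of real algebraic curves, \emph{Russian Math. Surveys} 33 (1978).
\bibitem[Vir06]{Vir06} O. Viro, Patchworking real algebraic varieties, arXiv:math/0611382.
\bibitem[Wel03]{Wel03} J.-Y. Welschinger, Real $J$-curves with deep nests on ruled surfaces, \emph{J. Math. Sci.} 113 (2003), 777--794.
\bibitem[Zvo83]{Zvo83} V. Zvonilov, Complex orientations of real algebraic curves with singularities, \emph{Soviet Math. Dokl.} 27 (1983).
\end{thebibliography}
\end{document}
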